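\documentclass[a4paper, 12pt]{article}
\usepackage[margin = 2.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb, cite}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\e}{\mathrm{e}}

\title{Suboptimality of random fit in large-scale \\ systems with packing constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Consider an unlimited supply of identical servers where tasks of several types arrive as Poisson processes, share servers subject to packing constraints and leave after independent service times. Random fit, also known as GRAND(0), sends each task to a uniformly chosen occupied server where it fits, and takes an empty server only if there is none. Stolyar and Zhong conjectured that this rule asymptotically minimizes the stationary number of occupied servers as the arrival rates grow. We disprove the conjecture. For a system with five types and an open set of arrival rates, we compute the limit of the scaled number of occupied servers and show that it exceeds the optimum. The result holds for exponential service times, and more generally for hazard rates that are bounded away from zero and infinity. Furthermore, we obtain the same conclusion for a system with vector packing constraints. The mechanism is invisible in a fluid limit, and the proof relies instead on one-sided drift properties of a few aggregate mass processes.

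\medskip
\noindent\textit{Key words:} stochastic bin packing, infinite-server systems, many-server asymptotics.
\end{abstract}

\section{Introduction}
\label{sec: introduction}

Consider a service system where each incoming task must be placed at once in one of infinitely many identical servers, and stays there until its service ends. Several tasks may share a server, which does not affect their durations, but only certain combinations of tasks fit together. These features describe the assignment of virtual machines to hosts in a data center, where the objective is to keep few hosts occupied.

Suppose that the arrival rates are proportional to a large parameter $r$. The mean number of tasks of each type does not depend on the placement rule, so a linear program gives a lower bound $q^* r$ for the mean number of occupied servers. A rule is called asymptotically optimal if the stationary number of occupied servers, divided by $r$, converges to $q^*$.

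Stolyar and Zhong \cite{sz2015} introduced a very simple family of rules called GRAND. Some empty servers are designated as zero-servers, and each task picks uniformly among the zero-servers and the occupied servers where it fits. The rule with no zero-servers is GRAND(0), or \emph{random fit}: an empty server is taken only when the task fits nowhere else. This rule has no parameters, and it performed best in the simulations of \cite{sz2015}. Conjecture 10 of that paper states that it is asymptotically optimal for all monotone packing constraints. The conjecture is restated as an open problem in \cite[Section 7]{stolyar2024}.

\subsection{Main contributions}

We prove that the conjecture is false. Specifically, we give a packing constraint with five types under which the stationary number of occupied servers, divided by $r$, converges to an explicit constant strictly larger than $q^*$. This holds for an open set of arrival rates, and for all service time distributions whose hazard rates are bounded away from zero and infinity. We then show that the conjecture fails even for vector packing, the class of constraints that arises when tasks consume several additive resources.

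Under random fit, a type that always finds room never opens a server. A configuration made of such tasks can then be formed only from servers that other types have opened, and this supply may be intercepted. In our example the optimal packing needs servers filled with tasks of one type $b$. Each of these servers must grow from a server holding a single $b$, but such a server is almost always taken over by another type and later closed.

The method has parallels with the work of Goldsztajn, Borst and van Leeuwaarden \cite{gbl} on self-learning threshold policies. They avoid a fluid limit of a detailed state descriptor by combining two facts. First, the total mass is an infinite-server process, whatever the policy does. Second, certain partial masses must drift in a known direction while the policy cannot feed them, and bounds on the hazard rates are enough to see this. We borrow their use of hazard rate bounds. We prove drift properties for the spare capacity of three groups of servers, and use them to show that a policy settles at a wrong equilibrium. The relevant time scale grows with $r$ in our problem, so we use drift arguments in stationarity, whereas the arguments of \cite{gbl} concern a finite horizon.

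\subsection{Related work}

The model was introduced in \cite{stolyar2013} and studied further in \cite{sz2013}. These papers prove the asymptotic optimality of greedy rules that track the number of servers in every configuration. A randomized version of best fit is analyzed in \cite{gzs2014} for special constraints.

The published results on GRAND require many zero-servers. Let $Z$ be the number of tasks in the system. With $\alpha Z$ zero-servers, optimality holds if first $r \to \infty$ and then $\alpha \to 0$; see \cite{sz2015}, and \cite{stolyar2017} for heterogeneous servers. With $\lceil Z^p \rceil$ zero-servers and $p < 1$ close enough to one, optimality holds as $r \to \infty$ \cite{sz2021}. Both results are extended to ranked servers in \cite{stolyar2024}. They assume exponential service times and rest on a product-form equilibrium, in which every type opens servers at a positive rate. To our knowledge, Conjecture 10 had been neither proved nor disproved.

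Our drift lemma is a variant of classical exponential bounds \cite{hajek1982, bgt2001}. Applying such bounds repeatedly, each time on the set obtained in the previous step, is the state space peeling technique of \cite{lgy2022}. Invariant regions with finitely many affine faces are also used in the study of reaction networks \cite{craciun2015, openai2026}. The proofs below do not rely on the results of these papers.

\subsection{Outline of the paper}

Section \ref{sec: model} describes the model, and Section \ref{sec: notation} defines the counterexample and the notation. The main results are stated in Section \ref{sec: results}, together with an outline of the proof. The system with five types is analyzed in Section \ref{sec: five} and vector packing is treated in Section \ref{sec: vector}. The drift lemma is proved in the appendix.

\section{Model description}
\label{sec: model}

There are finitely many types of tasks, and those of type $i$ arrive as a Poisson process of rate $\lambda_i r > 0$. All arrival processes and service times are independent. The service times of type $i$ have a common distribution, with hazard rate between two constants $0 < \mu_- \leq \mu_+ < \infty$. This covers exponential distributions and the Coxian distributions considered in \cite{gbl}. We let $\rho_i$ be $\lambda_i$ times the mean service time of type $i$.

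The configuration of a server is the vector $k = (k_i)$ that counts its tasks of each type. The set of admissible configurations is finite and \emph{monotone}: removing a task preserves admissibility. We say that type $i$ \emph{fits} in $k$ if adding one such task gives an admissible configuration. We speak of \emph{vector packing} if the admissible configurations are those with $\sum_i k_i w_i \leq w$, for some non-negative demand vectors $w_i$ and capacity vector $w$.

Let $X_k$ be the number of servers in the non-empty configuration $k$, and let $V_i$ be the number of occupied servers where type $i$ fits. Under random fit, a task of type $i$ joins one of these $V_i$ servers uniformly at random. If $V_i = 0$, then it \emph{opens} an empty server.

The configurations and elapsed service times form a Markov process that regenerates whenever the system empties. We always consider its unique stationary distribution $\prob$, and omit $r$ from the notation. The number $Y_i = \sum_k k_i X_k$ of tasks of type $i$ is Poisson with mean $\rho_i r$. Hence the number of occupied servers $N = \sum_k X_k$ satisfies $\E N \geq q^* r$, where
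\[
q^* = \min \Big\{ \sum_k x_k : x \geq 0 \ \text{and} \ \sum_k k_i x_k = \rho_i \ \text{for all} \ i \Big\}.
\]
Conjecture 10 of \cite{sz2015} asserts that $N / r \to q^*$ in probability when service times are exponential.

\section{Notation and assumptions}
\label{sec: notation}

Fix an integer $n \geq 10^4$ and five types $a, b, c, g, h$. We write configurations as monomials, so $a^2 b$ holds two tasks of type $a$ and one of type $b$. A configuration is admissible if it divides one of
\begin{equation}
\label{eq: instance}
a^n g, \qquad a^{n - 1} b, \qquad b^{n + 1}, \qquad b c^3, \qquad g h.
\end{equation}
We assume that
\begin{equation}
\label{eq: loads}
\rho_c < 3 \rho_b, \qquad 2n(\rho_b + \rho_g) < \rho_a, \qquad 5 \lambda_b < \mu_- \rho_a, \qquad 2 \mu_+ \rho_g < \lambda_h.
\end{equation}
The last condition implies that $\rho_h > 2\rho_g$. For example, \eqref{eq: loads} holds for exponential service times of unit mean with $\lambda_a = 5n$, $\lambda_b = \lambda_c = \lambda_g = 1$ and $\lambda_h = 3$.

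Let $\ell = \log r$, $\delta = \ell \sqrt{r}$ and $\eta = 1 / (n - 4)$. All estimates are for large $r$, and implicit constants may depend on the fixed parameters. We write $x \preceq y$, or $y \succeq x$, if $x \leq \ell^K y$ for some constant $K$. A quantity is \emph{negligible} if it is $O(r^{-K})$ for every $K$, and an event holds \emph{with high probability} (w.h.p.) if its complement has negligible probability. A state is \emph{typical} if $|Y_i - \rho_i r| \leq \delta$ for all $i$, which holds w.h.p. In a typical state the total transition rate is $O(r)$.

The occupied servers other than $g$, $h$ and $gh$ form three groups.
\begin{itemize}
\item Group $A$ consists of the servers that contain a task of type $a$. The \emph{level} of such a server is its number of tasks of types $a$ and $b$, and $A_k$ servers have level $k \in \{1, \dots, n\}$. We let $M$ be the number of tasks of type $b$ in this group. The servers $a^k$ are called \emph{pure}.
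\item Group $B$ consists of the servers $b^k$ with level $k \in \{2, \dots, n + 1\}$, and $B_k = X_{b^k}$.
\item Group $C$ consists of the servers $b$, $c^j$ and $b c^j$. Exactly $C_j$ of them contain $j$ tasks of type $c$, so $C_0 = X_b$. We let $\Phi = X_c + X_{c^2} + X_{c^3}$.
\end{itemize}
The sizes $N_A$, $N_B$ and $N_C$ of the groups change only through the following transitions.
\begin{center}
\begin{tabular}{llll}
(T1) & $g \to ag$, \ $\emptyset \to a$, & \qquad (T2) & $ag \to g$, \ $a \to \emptyset$, \\
(T3) & $ab \to b$, \ $b^2 \to b$, & \qquad (T4) & $b \to ab$, \ $b \to b^2$, \\
(T5) & $\emptyset \to b$, \ $\emptyset \to c$, & \qquad (T6) & $b \to \emptyset$, \ $c \to \emptyset$.
\end{tabular}
\end{center}
The \emph{mass processes} measure spare capacity and depend only on these sizes:
\begin{align*}
H_A &= n N_A - \rho_a r, & H &= n N_A + (n + 1) N_B - (\rho_a + \rho_b - \rho_c / 3) r, \\
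R &= 3 N_C - \rho_c r, & S &= H + R / 3.
\end{align*}
Let $S_A = \sum_k (n - k) A_k$ and $S_B = \sum_{k \geq 2} (n + 1 - k) B_k$. Counting tasks shows that, in typical states,
\begin{equation}
\label{eq: masses}
\begin{gathered}
H_A = S_A + M + O(\delta), \qquad S = S_A + S_B + \Phi + O(\delta), \\
R = 3C_0 + 2C_1 + C_2 + O(\delta).
\end{gathered}
\end{equation}
In particular $S, R \geq -O(\delta)$. Moreover, $V_h = X_g$ and
\begin{equation}
\label{eq: holes}
\begin{gathered}
V_a = \sum_{k < n} A_k + X_b + X_g, \qquad V_c = C_0 + C_1 + C_2, \\
V_b = \sum_{k < n} X_{a^k} + \sum_{2 \leq k \leq n} B_k + \Phi + X_b.
\end{gathered}
\end{equation}
By \eqref{eq: loads}, a typical state has $V_g \geq X_h \geq Y_h - Y_g = \Omega(r)$ and at least $Y_a / n - Y_b - Y_g \geq \rho_a r / (2n)$ pure servers.

Let $\theta_i = r / V_i$, where a product such as $\theta_b X_b$ is zero if $V_b = 0$. An occupied server where $i$ fits receives tasks of type $i$ at rate $\lambda_i \theta_i$. With Section \ref{sec: vector} in mind, we use only the following weaker property for $i \in \{a, b, c\}$, except in the proof of Lemma \ref{lem: basic}(b).
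\begin{itemize}
\item[(P)] W.h.p., each occupied server where $i$ fits receives tasks of type $i$ at a rate that is $\Omega(\theta_i)$ and at most $\ell^4 \theta_i$, and type $i$ cannot open a server if $V_i \geq \ell^4$.
\end{itemize}

\section{Main results}
\label{sec: results}

For the constraint \eqref{eq: instance}, the optimal value is
\begin{equation}
\label{eq: optimum}
q^* = \rho_h + \frac{\rho_c}{3} + \frac{\rho_a}{n} + \frac{\rho_b - \rho_c / 3}{n + 1}.
\end{equation}
Indeed, this value is attained with the configurations $h$, $gh$, $bc^3$, $a^n$ and $b^{n + 1}$. Conversely, give the types $a, b, c, g, h$ the prices $1/n$, $1/(n + 1)$, $n / (3n + 3)$, $0$ and $1$. Every admissible configuration has total price at most one, and the total price of the loads $\rho_i$ is \eqref{eq: optimum}.

\begin{theorem}
\label{the: five}
Under \eqref{eq: instance} and \eqref{eq: loads}, random fit satisfies $N_B / r \to 0$ and
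\begin{equation}
\label{eq: limit}
\frac{N}{r} \to q^* + \frac{\rho_b - \rho_c / 3}{n(n + 1)} > q^*
\end{equation}
in probability and in mean as $r \to \infty$. In particular, Conjecture 10 of \cite{sz2015} is false.
\end{theorem}

Thus the tasks of type $b$ that group $C$ cannot hold end up in servers with $n$ places, although servers with $n + 1$ places are allowed. The constraint \eqref{eq: instance} is not of vector type, but the next result shows that this is not the cause.

\begin{theorem}
\label{the: vector}
There exists a system with vector packing constraints and exponential service times where, under random fit, $N / r$ converges in probability to a constant strictly larger than $q^*$.
\end{theorem}

\begin{remark}
For exponential service times, the rule with $\lceil Z^p \rceil$ zero-servers and $p < 1$ close enough to one is asymptotically optimal for every monotone constraint \cite{sz2021}. In our examples it therefore occupies fewer servers than random fit, by an amount of order $r$. The gap in \eqref{eq: limit} is numerically very small, and we have not tried to optimize it or the value of $n$. The example in Theorem \ref{the: vector} has many resources, and we do not settle the case of a single resource.
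\end{remark}

\subsection{Outline of the proof}

The following calculation is only a guide and is not used later. Suppose that $\theta_a \approx \theta_b \approx \theta$, so that $A_k \approx r \theta^{k - n}$. Since $X_g$ is of order one, servers enter group $A$ through $g \to ag$ at rate $\theta$. They leave through $ab \to b$ at rate $r \theta^{2 - n}$, so $\theta^{n - 1} \approx r$. These servers join group $C$, which closes servers at rate $X_c \approx r / (\theta \theta_c^2)$. Balancing the rates gives $\theta_c \approx \sqrt{r} / \theta$, and then
\[
X_b \approx \frac{r}{\theta_c^3} \approx \frac{\theta^3}{\sqrt{r}} \qquad \text{and} \qquad N_B \approx \theta^n X_b \approx \theta^4 \sqrt{r} = o(r).
\]

The main difficulty is a feedback loop. If groups $A$ and $B$ have much spare capacity, then they flood group $C$. Type $c$ is then too slow to intercept the servers $b$, and group $B$ grows, which creates more spare capacity. We rule this out in three steps. Section \ref{sub: properties} proves inequalities between the mass processes and the rates that hold w.h.p. Section \ref{sub: boxes} uses them to construct nested boxes whose boundaries have negligible probability, and shows that the largest box has probability close to one. Finally, Section \ref{sub: proof} bounds $N_B$ within the smallest box.

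\section{The system with five types}
\label{sec: five}

\subsection{Drift arguments}

For a function $f$ of $(X_k)$, let $D^+ f$ be the sum, over the transitions that increase $f$, of the current rate times the size of the increase. Define $D^- f$ likewise for decreases, and let $\calL f = D^+ f - D^- f$. We say that $f$ is \emph{pushed down} in a state if
\[
D^- f \geq 2 D^+ f + 1 / r.
\]

Stationarity gives $\E \calL f = 0$ whenever $|f| \leq r + Z$. A sequence of probability laws $\prob'$ is \emph{almost stationary} if $\prob' \leq 2 \prob$ and $\E' \calL f$ is negligible, uniformly over such $f$. Events that hold w.h.p.\ under $\prob$ also do so under $\prob'$. Since $Z$ is Poisson and the total transition rate is $O(r + Z)$, events of negligible probability contribute negligible terms to all the expectations below. We omit these terms.

\begin{lemma}
\label{lem: drift}
Let $\prob'$ be almost stationary and $T \in [2\ell^2, \infty]$. Consider a fixed number of functions $F_j$ that, in typical states, are $O(r)$ and change by $O(1)$ in any transition. Let $F = \max_j F_j$. Suppose that w.h.p.\ under $\prob'$, if $F \leq T$, then every $F_j$ with $F_j \geq 0$ is pushed down. Then $\prob'(\ell^2 \leq F \leq T - \ell)$ is negligible.
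\end{lemma}

The proof is in the appendix. Unless stated otherwise, we use the lemma with one function, $T = \infty$ and $\prob' = \prob$. It then says that $F < \ell^2$ w.h.p.\ if $F$ is pushed down whenever $F \geq 0$. When checking this, we assume that the state is typical and satisfies the properties already shown to hold w.h.p.

\begin{lemma}
\label{lem: cuts}
Let $\prob'$ be almost stationary and write $B_1 = X_b$. Then
\begin{align*}
\E'[\theta_a A_k] &= O(\E' A_{k + 1}) && \text{for} \ 1 \leq k < n, \\
\E'[\theta_b B_k] &= O(\E' B_{k + 1}) \quad \text{and} \quad \E' B_{k + 1} \preceq \E'[\theta_b B_k] && \text{for} \ 1 \leq k \leq n, \\
\E'[\theta_c C_j] &= O(\E' C_{j + 1}) && \text{for} \ j = 0, 1.
\end{align*}
\end{lemma}

\begin{proof}
Equate the mean rates of increase and decrease of $\sum_{i > k} A_i$, $\sum_{i > k} B_i$ and $\sum_{i > j} C_i$. Each sum decreases only through departures from its first term. It increases when a server just below the cut receives a task, and for the second sum this is the only way.
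\end{proof}

\subsection{Asymptotic dynamical properties}
\label{sub: properties}

\begin{lemma}
\label{lem: basic}
The following properties hold w.h.p.
\begin{enumerate}
\item[(a)] $X_g \leq 2\ell^2$ and $X_{gh} \geq r / (2\ell)$.
\item[(b)] $V_b \geq V_a / \ell - \ell^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $X_g \geq 1$, then $X_g$ decreases at rate at least $\lambda_h r$. Type $g$ opens no servers, so $X_g$ increases at rate at most $\mu_+ Y_g$. By \eqref{eq: loads}, $X_g - 1$ is pushed down. If $X_{gh} \leq r / \ell$, then $X_{gh}$ decreases at rate $O(r / \ell)$ and increases at rate at least $\lambda_g r X_h / V_g = \Omega(r)$. So $r / \ell - X_{gh}$ is pushed down, and (a) follows.

For (b), let $Q = \sum_{k < n} X_{a^k} \leq V_b$ and $F = V_a / \ell - Q$. Suppose that $F \geq 0$. Then $Q = o(r)$, so all but $o(r)$ of the pure servers are $a^n$. The transition $a^n \to a^{n - 1}$ thus gives $D^- F \geq (\mu_- \rho_a / 2 - o(1)) r$. Changes of $V_a$ contribute $O(r / \ell)$ to $D^+ F$. Arrivals of type $a$ decrease $Q$ at rate at most $\lambda_a r Q / V_a = O(r / \ell)$. Departures and arrivals of type $g$ do so at rate $O(Q)$, and arrivals of type $b$ at rate at most $\lambda_b r$. Hence $D^+ F \leq (\lambda_b + o(1)) r$, and $F$ is pushed down by \eqref{eq: loads}.
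\end{proof}

Combining (b) with \eqref{eq: masses} and \eqref{eq: holes}, we see that w.h.p.
\begin{equation}
\label{eq: S and Vb}
S + X_b \preceq V_b + \sqrt{r}.
\end{equation}

The next lemma says that departures populate the configurations below a large population, at a cost that depends on how quickly they are refilled.

\begin{lemma}
\label{lem: path}
Let $k_0, k_1, \dots$ be non-empty admissible configurations, each obtained from the previous one by removing a task. Let $\tau_0 = X_{k_0} / r$, and let $\tau_j$ be the minimum of $\tau_{j - 1}$ and of $V_i / r$ over the types $i$ that fit in $k_j$. Then w.h.p.
\[
X_{k_j} \geq \pi_j - 2\ell^2, \qquad \text{where} \qquad \pi_j = \ell^{-5j} r \tau_0 \tau_1 \cdots \tau_j.
\]
\end{lemma}

\begin{proof}
The case $j = 0$ is trivial. Assume the claim for $j - 1$ and suppose that $F = \pi_j - X_{k_j} - \ell^2 \geq 0$. Then $\tau_j \geq 1 / r$ and $\pi_{j - 1} = \ell^5 \pi_j / \tau_j = \Omega(\ell^7)$, so $X_{k_{j - 1}} \geq \pi_{j - 1} / 2$.

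A transition changes each of $\tau_0 \geq \dots \geq \tau_j$ by at most $1 / r$. It therefore changes $\pi_j$ by $O(\pi_j / (r \tau_j)) = O(\ell^{-5} \pi_{j - 1} / r)$, which is $o(1)$. These changes contribute $O(\ell^{-5} \pi_{j - 1})$ to $D^+ F$. Servers leave $k_j$ at rate $O(\ell^4 X_{k_j} / \tau_j) = O(\pi_{j - 1} / \ell)$. The transition $k_{j - 1} \to k_j$ contributes $\Omega(\pi_{j - 1})$ to $D^- F$, so $F$ is pushed down.
\end{proof}

\begin{corollary}
\label{cor: paths}
The following properties hold w.h.p.
\begin{enumerate}
\item[(a)] $X_c + 1 \succeq V_b \min\{V_b, V_c\}^2 / r^2$.
\item[(b)] If $V_b \leq r / \ell$, then $X_{bc} + \ell^2 = \Omega(\ell^{-10} V_c^2 / r)$ and $X_b + 1 \succeq V_c^2 \min\{V_a, V_b, V_c\} / r^2$.
\end{enumerate}
\end{corollary}

\begin{proof}
One of the six configurations containing $c$ has $\Omega(r)$ servers, and we take it as $k_0$. For (a), remove the task $b$ if present, and then remove tasks $c$ until one is left. Only $b$ fits in $c^3$, and only $b$ and $c$ fit in $c^2$ and $c$. This gives the bound when $k_0 = bc^3$. Otherwise there are at most two steps, and the missing factor $V_b / r$ is $O(1)$.

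In (b) we have $\Phi = o(r)$, so $k_0$ contains $b$. Remove the tasks $c$ one by one. Only $c$ fits in $bc^2$ and $bc$, and only $a$, $b$ and $c$ fit in $b$.
\end{proof}

We now show that the supply of servers through $g \to ag$ keeps the spare capacity large.

\begin{proposition}
\label{prop: supply}
Let $L = r^{1 - \eta}$.
\begin{enumerate}
\item[(a)] $H_A \geq L / 2$ w.h.p.
\item[(b)] If $R \leq L$ w.h.p.\ under an almost stationary $\prob'$, then $H \geq L / 2$ w.h.p.\ under $\prob'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $t = \ell r^{-\eta}$, $d_1 = 3/4$ and $d_k = t^{k - 2} / 2$ for $k \geq 2$. Note that $r t^{n - 3} \preceq r^{-\eta}$. Define
\[
U = n \sum_k (1 - d_k) A_k + \frac{X_g}{r} - \rho_a r = \sum_k [n(1 - d_k) - k] A_k + M + O(\delta).
\]
In the last sum, the coefficients with $k < n$ are at least $1/2$ and the term $k = n$ is $o(1)$. Suppose that $F = L - U \geq 0$. Then $\sum_{k < n} A_k = O(L)$.

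Assume first that $X_b \leq L$, so that $\theta_a = \Omega(r^\eta)$. The contributions to $D^\pm F$ are as follows.
\begin{itemize}
\item A server at level $k < n$ contributes $\Omega(\theta_a d_k)$ to $D^- F$ through arrivals, and $O(d_k / t)$ to $D^+ F$ through departures. The ratio is $\Omega(\ell)$.
\item A server $g$ contributes $\Omega(\theta_a)$ to $D^- F$ and at most $(\lambda_h r + \mu_+) / r$ to $D^+ F$.
\item The servers at level $n$ together contribute $O(r t^{n - 3})$ to $D^+ F$. The transition $gh \to g$ contributes $\Omega(1 / \ell)$ to $D^- F$, by Lemma \ref{lem: basic}(a).
\end{itemize}
No other transition increases $F$, so $F$ is pushed down. If instead $X_b > L$, then $V_a = O(X_b)$. The transition $b \to ab$ then gives $D^- F = \Omega(r)$, whereas $D^+ F = O(L)$. Hence $U > L - \ell^2$ w.h.p., and (a) follows from $H_A \geq U - O(1)$.

For (b), let $U' = U + (n + 1) \sum_{k \geq 2} (1 - d_k) B_k - (\rho_b - \rho_c / 3) r$. Counting tasks gives
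\[
U' = \sum_k [n(1 - d_k) - k] A_k + \sum_{k \geq 2} [(n + 1)(1 - d_k) - k] B_k + \Phi - \frac{R}{3} + O(\delta).
\]
If $U' \leq L$ and $R \leq L$, then $V_a$ and $V_b$ are $O(L)$ by \eqref{eq: masses} and \eqref{eq: holes}. The three items above remain valid for $L - U'$. The first also applies to the servers of group $B$ at levels $k \leq n$, with $\theta_b$ in place of $\theta_a$. Those at level $n + 1$ add $O(r t^{n - 2})$ to $D^+(L - U')$. So $L - U'$ is pushed down, and $H \geq U' - O(1)$ gives (b).
\end{proof}

\begin{proposition}
\label{prop: room}
The following inequalities hold w.h.p.:
\[
V_a + \sqrt{r} \succeq \frac{H_A V_b}{r} \qquad \text{and} \qquad V_b + \sqrt{r} \succeq \frac{(R^+)^2}{r}.
\]
In particular, w.h.p., $V_b \geq r^{0.51}$ implies that $V_a \succeq r^{-\eta} V_b$.
\end{proposition}

\begin{proof}
Suppose that $F = H_A V_b / (r \ell^5) - H_A + M - \ell \delta \geq 0$. Then \eqref{eq: masses} gives $S_A \leq H_A V_b / (r \ell^5)$. Since $H_A \geq L / 2$, it also gives $M \geq H_A / 2$. Departures of type $b$ from group $A$ thus contribute $\Omega(H_A)$ to $D^- F$.

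Transitions that add a server to group $A$ decrease $F$, and those that remove one have rate $O(S_A)$. Tasks of type $b$ join group $A$ at rate at most $\ell^4 \theta_b S_A \leq H_A / \ell$. Changes of $V_b$ contribute $O(H_A / \ell^5)$ to $D^+ F$. So $F$ is pushed down, and the first inequality follows from $V_a \geq S_A / n$.

Next let $y = (R^+)^2 / (r \ell^{20})$ and suppose that $F = y - S - X_b - \ell \delta \geq 0$. By \eqref{eq: masses} and \eqref{eq: holes},
\[
y \geq \ell \delta / 2, \qquad V_b \leq S_A + S_B + \Phi + X_b \leq y \qquad \text{and} \qquad V_c = \Theta(R).
\]
A transition changes $y$ by $O(\ell^{-20})$. Hence $F$ increases only through (T2), (T3) and (T6), which have total rate $O(y)$, and through $b \to bc$, which has rate at most $\ell^4 \theta_c X_b$. The transition $bc \to b$ contributes $\Omega(\ell^{10} y)$ to $D^- F$, by Corollary \ref{cor: paths}(b). The transition $b \to b^2$ contributes $\Omega(\theta_b X_b)$, and $V_c = \Omega(\ell^{20} V_b)$. So $F$ is pushed down, and \eqref{eq: S and Vb} gives the second inequality. The last claim follows from the first inequality and Proposition \ref{prop: supply}(a).
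\end{proof}

The last result of this section bounds from below the rates at which $R$ and $H$ drain.

\begin{proposition}
\label{prop: drain}
The following properties hold w.h.p.
\begin{enumerate}
\item[(a)] If $R \geq r^{0.76}$, then $V_b \geq r^{0.51}$ and $X_c + \theta_b X_b \succeq r^{1 - \eta} (R / r)^{5/2}$.
\item[(b)] If $R \leq r / \ell$ and $H \geq r^{1 - 0.7 / n}$, then $V_b \succeq H$ and $X_a + B_2 \succeq r (H / r)^{n - 1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (a) we have $V_c = \Theta(R)$. Proposition \ref{prop: room} gives $V_b \succeq R^2 / r \geq r^{0.52}$ and $V_a \succeq r^{-\eta} V_b$. If $V_b \geq \sqrt{rR} / \ell^2$, then Corollary \ref{cor: paths}(a) yields $X_c \succeq r (R / r)^{5/2}$. Otherwise $V_b \leq r / \ell$, and Corollary \ref{cor: paths}(b) yields
\[
X_b + 1 \succeq r^{-\eta} (R / r)^2 \min\{V_b, R\} \succeq r^{0.04 - \eta}.
\]
We may thus drop the one on the left. Multiplying by $\theta_b = r / V_b$ and using $R / V_b \geq (R / r)^{1/2}$ completes the proof of (a).

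In (b), the bound $V_b \succeq H$ follows from \eqref{eq: S and Vb} and $S \geq H - O(\delta)$. Group $C$ holds at most $N_C \leq \rho_c r / 3 + o(r)$ tasks of type $b$. By \eqref{eq: loads}, either $B_k = \Omega(r)$ for some $k \geq 2$, or $M = \Omega(r)$. In the first case, Lemma \ref{lem: path} along $b^k, \dots, b^2$ gives $B_2 \succeq r (H / r)^{n - 1}$. In the second case $H_A = \Omega(r)$, so $V_a \succeq V_b$ by Proposition \ref{prop: room}. Some pure configuration $a^k$ has $\Omega(r)$ servers, and $V_g = \Omega(r)$. Lemma \ref{lem: path} along $a^k, \dots, a$ then gives $X_a \succeq r (H / r)^{n - 1}$.
\end{proof}

\subsection{Nested boxes}
\label{sub: boxes}

Let $\kappa_0 = 0.005$ and $\kappa_1 = 0.24$. For $\kappa \in [\kappa_0, \kappa_1]$, set
\[
\varepsilon = 2.9 \kappa / n, \qquad s = \ell r^{-\varepsilon} \qquad \text{and} \qquad z = \ell r^{-\kappa}.
\]
Define $F^\kappa$ as the maximum of the following functions, which we call \emph{faces}:
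\begin{equation}
\label{eq: faces}
\begin{aligned}
&R - r^{1 - \kappa}, && \textstyle\sum_{j \leq k} A_j - r s^{n - k} && (1 \leq k < n), \\
&H - r^{1 - \varepsilon}, && \textstyle\sum_{2 \leq j \leq k} B_j - r s^{n - k} && (2 \leq k < n), \\
& && C_j - r z^{3 - j} && (j = 0, 1).
\end{aligned}
\end{equation}
The choice of $n$ ensures that $\eta < \kappa_0 / 10$.

\begin{proposition}
\label{prop: shell}
$\prob(\ell^2 \leq F^\kappa \leq 3\ell^2)$ is negligible, uniformly over $\kappa \in [\kappa_0, \kappa_1]$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem: drift} with $T = 4\ell^2$. The constants and exceptional events below do not depend on $\kappa$. Suppose that $F^\kappa \leq 4\ell^2$. All the thresholds in \eqref{eq: faces} are at least $r^{0.28}$, and \eqref{eq: masses} and \eqref{eq: holes} give
\begin{equation}
\label{eq: in box}
V_a + V_b = O(r^{1 - \varepsilon}), \quad V_c = O(r^{1 - \kappa}), \quad X_b \preceq r^{1 - 3\kappa}, \quad A_2 + B_2 \preceq r^{1 - (n - 2)\varepsilon}.
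\end{equation}
Note that $(n - 2) \varepsilon \geq 2.8 \kappa$. We check that each non-negative face is pushed down.

\emph{Faces of $A$ and $B$.} If the face of $A$ with index $k$ is non-negative, then $A_k \geq r s^{n - k} / 2$, because the face with index $k - 1$, if any, is at most $4\ell^2$. The face decreases at rate $\Omega(\theta_a A_k) = \Omega(\ell r s^{n - k - 1})$. Departures from level $k + 1$ increase it at rate $O(r s^{n - k - 1})$. Type $a$ opens no servers, and the other entries into group $A$ have rate at most $\ell^4 \theta_a (X_b + X_g)$. This is $o(\theta_a A_k)$, since $A_k \geq r^{1 - 2.9\kappa}$. The faces of $B$ are handled in the same way with $\theta_b$.

\emph{Faces of $C$.} If $C_1 \geq r z^2$, then $C_1$ decreases at rate $\Omega(\theta_c C_1) = \Omega(\ell r z)$. Type $c$ opens no servers, so $C_1$ increases at rate $O(C_2) + \ell^4 \theta_c C_0 = O(rz) + o(\theta_c C_1)$. If $C_0 \geq r z^3$, then $C_0$ decreases at rate $\Omega(\theta_c C_0) = \Omega(\ell r z^2)$. Type $b$ opens no servers, so $C_0$ increases at rate $O(C_1 + A_2 + B_2) = O(r z^2)$.

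\emph{Face of $R$.} Suppose that $R \geq r^{1 - \kappa}$. By Proposition \ref{prop: drain}(a), the transitions $c \to \emptyset$ and $b \to b^2$ give $D^- R \succeq r^{1 - \eta - 2.5\kappa}$. Both $V_b$ and $V_c$ exceed $\ell^4$, so (T5) cannot occur, and (T3) gives $D^+ R \preceq r^{1 - 2.8\kappa}$. This suffices because $\eta < 0.3 \kappa$.

\emph{Face of $H$.} Suppose that $H \geq r^{1 - \varepsilon}$. By Proposition \ref{prop: drain}(b), the transitions $a \to \emptyset$ and $b^2 \to b$ give $D^- H \succeq r^{1 - 2.9\kappa + \varepsilon}$. Also $V_b \succeq r^{1 - \varepsilon}$, and so $V_a \succeq r^{1 - \varepsilon - \eta}$ by Proposition \ref{prop: room}. Type $a$ thus opens no servers, and (T1) and (T4) give
\[
D^+ H \preceq r^{\varepsilon + \eta} (X_g + X_b) \preceq r^{1 - 3\kappa + \varepsilon + \eta}.
\]
This suffices because $\eta < 0.1 \kappa$.
\end{proof}

To show that the system lives inside the boxes, we need a crude bound on the mean rates at which servers leave their groups.

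\begin{lemma}
\label{lem: flux}
$\E[X_a + B_2 + X_c + \theta_b X_b] \preceq r^{0.96}$.
\end{lemma}

\begin{proof}
Let $J_0$ be the total rate of (T1) and $\emptyset \to b$, and let $J$ be $J_0$ plus the rate of (T4). Every transition counted in $J$ increases $S + R$ by at least one. Only (T2), (T3) and (T6) decrease $S + R$, and their total rate is $O(|S + R| + \delta)$ by \eqref{eq: masses}.

Fix $x \in (0, 1/5]$. If $V_b \leq r^{1 - 2x}$, then \eqref{eq: S and Vb} and Proposition \ref{prop: room} give $S + R \leq \Lambda - 1$, where $\Lambda$ is $r^{1 - x}$ times a suitable power of $\ell$. The identity $\E \calL \min\{S + R, \Lambda\} = 0$ then yields
\begin{equation}
\label{eq: small Vb}
\E[J ; V_b \leq r^{1 - 2x}] \preceq r^{1 - x}.
\end{equation}
If $V_b > r^{1 - 2x}$, then $V_a \succeq r^{1 - 2x - \eta}$. So types $a$ and $b$ open no servers, and w.h.p.
\begin{equation}
\label{eq: large Vb}
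J_0 \preceq r^{2x + \eta} \qquad \text{and} \qquad J \preceq r^{2x + \eta} (1 + X_b).
\end{equation}

Take $x = 1/7$, which gives $\E J_0 \preceq r^{6/7}$. Let $J_c$ be the rate of $\emptyset \to c$, which vanishes unless $R = O(\delta)$. Only (T4) and (T6) decrease $R$, and $X_b + X_c \preceq \sqrt{r}$ when $R \leq \ell\delta + 3$. From $\E \calL \min\{R, \ell\delta\} = 0$, \eqref{eq: small Vb} and \eqref{eq: large Vb}, we obtain
\[
\E J_c \preceq \E[X_b + X_c + J ; R \leq \ell\delta + 3] \preceq r^{6/7} + r^{2/7 + \eta + 1/2} \preceq r^{6/7}.
\]
The sum $N_A + N_B + N_C$ increases at rate $J_0 + J_c$ and decreases at rate at least $\mu_- (X_a + X_b + X_c)$. Hence $\E[X_a + X_b + X_c] \preceq r^{6/7}$.

Now take $x = 1/25$, which gives $\E J \preceq r^{0.96} + r^{0.08 + \eta + 6/7} \preceq r^{0.96}$. To conclude, note that $\theta_b X_b = O(J)$, and that $\E B_2 \preceq \E[\theta_b X_b]$ by Lemma \ref{lem: cuts}.
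\end{proof}

\begin{proposition}
\label{prop: box}
The event $G = \{F^{\kappa_1} \leq 2\ell^2\}$ satisfies $\prob(G) \to 1$, and $\prob' = \prob(\,\cdot \mid G)$ is almost stationary.
\end{proposition}

\begin{proof}
First take $\kappa = \kappa_0$, so that $n\varepsilon = 0.0145$, and let $I = \{R < r^{1 - \kappa}, \ H < r^{1 - \varepsilon}\}$. Proposition \ref{prop: drain}, Lemma \ref{lem: flux} and Markov's inequality give
\[
1 - \prob(I) \preceq r^{-0.04 + 2.5\kappa + \eta} + r^{-0.04 + n\varepsilon} = O(r^{-0.025}).
\]
On $I$ we have w.h.p.\ $V_a + V_b = O(r^{1 - \varepsilon})$ and $V_c = O(r^{1 - \kappa})$. The complement of $I$ contributes $O(r^{0.98})$ to the mean of any population. So Lemma \ref{lem: cuts} gives
\[
\E A_k = O(r^{-\varepsilon} \E A_{k + 1} + r^{0.98}).
\]
The same holds for $B_k$, and for $C_j$ with $\kappa$ in place of $\varepsilon$. We start from $\E[A_n + B_n] = O(r)$ and $\E C_2 = O(r^{1 - \kappa})$. Since $n\varepsilon < 3\kappa < 0.02$, we obtain
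\[
\E[A_k + B_k] = O(r^{1 - (n - k)\varepsilon}) \qquad \text{and} \qquad \E C_j = O(r^{1 - (3 - j)\kappa}).
\]
The thresholds in \eqref{eq: faces} exceed these bounds by a factor of at least $\ell$. Markov's inequality then yields $\prob(F^{\kappa_0} \leq 0) \to 1$.

Consider a grid in $[\kappa_0, \kappa_1]$ with $O(r^2)$ points and mesh at most $r^{-2}$. The value of $F^\kappa$ changes by less than one between consecutive points. If $F^{\kappa_0} \leq 0$ and $F^{\kappa_1} > 2\ell^2$, then $\ell^2 \leq F^\kappa \leq 3\ell^2$ at some point of the grid. This has negligible probability by Proposition \ref{prop: shell}, so $\prob(G) \to 1$.

Finally, a transition can enter or leave $G$ only if $|F^{\kappa_1} - 2\ell^2| = O(1)$, which has negligible probability. Elsewhere $\calL (f \mathbf{1}_G) = \mathbf{1}_G \calL f$. Since $\E \calL (f \mathbf{1}_G) = 0$, the law $\prob'$ is almost stationary.
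\end{proof}

\subsection{Proof of Theorem \ref{the: five}}
\label{sub: proof}

\begin{proof}
We work under the law $\prob'$ of Proposition \ref{prop: box}, and take $\kappa = \kappa_1$. On $G$ we have $R \leq 2 r^{0.76}$. Proposition \ref{prop: supply}(b) and \eqref{eq: S and Vb} then imply that w.h.p.
\begin{equation}
\label{eq: ceiling}
H \geq r^{1 - \eta} / 2 \qquad \text{and} \qquad V_b \succeq r^{1 - \eta}.
\end{equation}

Suppose that $R \geq r^{0.66}$. Then $V_c = \Theta(R)$, and Corollary \ref{cor: paths}(a) with \eqref{eq: ceiling} gives $X_c \succeq r^{0.32 - \eta}$. Hence $D^- R \succeq r^{0.32 - \eta}$. The transitions (T5) cannot occur, and $(n - 2)\varepsilon > 0.695$, so \eqref{eq: in box} gives $D^+ R \preceq r^{0.305}$. By Lemma \ref{lem: drift}, w.h.p.\ under $\prob'$,
\[
R = O(r^{0.66}), \qquad \text{and thus} \qquad V_c = O(r^{0.66}).
\]

We now apply Lemma \ref{lem: cuts}. In group $C$ we have $\theta_c = \Omega(r^{0.34})$, so
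\[
\E' C_2 = O(r^{0.66}), \qquad \E' C_1 = O(r^{0.32}) \qquad \text{and} \qquad \E' X_b = O(r^{-0.02}).
\]
In group $B$ we have $\theta_b \preceq r^\eta$ by \eqref{eq: ceiling}, so $\E' B_{k + 1} \preceq r^\eta \E' B_k$ for $1 \leq k \leq n$. Since $B_1 = X_b$ and $n\eta < 1.001$, it follows that
\[
\E' N_B \preceq r^{n\eta - 0.02} = o(r^{0.99}).
\]

As $\prob(G) \to 1$, we conclude that $N_B / r \to 0$ in probability under $\prob$. Also $R / r \to 0$, and $H / r \to 0$ by \eqref{eq: ceiling} and the definition of $G$. The definitions of $R$ and $H$ now give
\[
\frac{N_C}{r} \to \frac{\rho_c}{3} \qquad \text{and} \qquad \frac{N_A}{r} \to \frac{\rho_a + \rho_b - \rho_c / 3}{n}.
\]
The servers outside the three groups number $Y_h + X_g = \rho_h r + o(r)$. Adding these terms and comparing with \eqref{eq: optimum} proves \eqref{eq: limit} in probability. Convergence in mean follows because $N \leq Z$ and $Z / r$ is uniformly integrable.
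\end{proof}

\section{Vector packing}
\label{sec: vector}

Fix a large integer $m \geq 2n$. Split each type $i \in \{a, b, c\}$ into a \emph{class} of $m$ new types, each with arrival rate $\lambda_i r / m$ and the service time distribution of $i$. A configuration is admissible if it contains no type twice and its \emph{projection}, obtained by replacing each type by its class, is admissible for \eqref{eq: instance}.

This is a vector packing constraint. For each type, introduce a resource of capacity one, of which that type alone demands one unit. For each minimal inadmissible set $T$ of distinct types, introduce a resource of capacity $|T| - 1$, of which each type in $T$ demands one unit. The optimal value is still \eqref{eq: optimum}: the same prices give the lower bound, and spreading the types of each class symmetrically attains it.

We keep the notation of Section \ref{sec: notation} for the projected configurations, so \eqref{eq: masses} and \eqref{eq: holes} are unchanged. For a type $\alpha$ of class $i$, let $W_\alpha \leq V_i$ be the number of occupied servers where $\alpha$ fits.

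\begin{lemma}
\label{lem: split}
If $m$ is large enough, then w.h.p.\ $V_b \geq V_a / \ell - \ell^2$ and $W_\alpha \geq V_i / \ell - \ell^2$ for every class $i$ and every type $\alpha$ in it.
\end{lemma}

\begin{proof}
Call a type $\beta$ of class $i$ \emph{poor} if $W_\beta < V_i / 2$. Each of the $V_i$ servers excludes at most $n$ types of the class, so at most $2n$ types are poor. Hence any set of at most $V_i / \ell$ occupied servers receives tasks of class $i$ at rate at most
\begin{equation}
\label{eq: poor}
2 \lambda_i r / \ell + 2n \lambda_i r / m.
\end{equation}
For each class we define a count $Q \leq W_\alpha$ and show that $F = V_i / \ell - Q$ is pushed down when $F \geq 0$. In that case $Q = o(r)$, so changes of $V_i$ and departures from the counted servers contribute $o(r)$ to $D^+ F$. Also, type $\alpha$ occupies at most $(\rho_i / m + o(1)) r$ servers.

For $i = a$, let $Q$ count the pure servers with level below $n$ that do not contain $\alpha$. Departures from the pure servers of level $n$ without $\alpha$ give $D^- F \geq (\mu_- \rho_a (1/2 - n/m) - o(1)) r$. By \eqref{eq: poor}, and as in Lemma \ref{lem: basic}(b), $D^+ F \leq (\lambda_b + 2n\lambda_a / m + o(1)) r$. So \eqref{eq: loads} implies that $F$ is pushed down for large $m$. Since $Q \leq V_b$, this also proves the first claim.

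For $i = b$, let $Q = \Phi$. At least $\rho_c r / 4$ servers contain tasks of both classes $b$ and $c$, and each of them increases $Q$ when its task of class $b$ leaves.

For $i = c$, let $Q$ count the servers with one or two tasks of class $c$, none of type $\alpha$. For large $m$, at least $\rho_c r / 4$ servers have three tasks of class $c$, none of type $\alpha$. Each of them increases $Q$ when one of these tasks leaves.

In the last two cases $D^- F \geq (\mu_- \rho_c / 4 - o(1)) r$, while $D^+ F \leq (2n\lambda_i / m + o(1)) r$ by \eqref{eq: poor}. So $F$ is pushed down for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the: vector}]
We verify (P) for each class $i$. Consider an occupied server whose projection admits $i$. At least $m / 2$ types of the class fit in it, so it receives tasks of the class at rate at least $\lambda_i \theta_i / 2$.

If $V_i \geq 4\ell^3$, then Lemma \ref{lem: split} gives $W_\alpha \geq V_i / (2\ell)$ for every type $\alpha$ of the class. The rate is then at most $2\ell \lambda_i \theta_i$, and the class opens no servers. If $V_i < 4\ell^3$, then the rate is at most $\lambda_i r \leq 4\ell^3 \lambda_i \theta_i$. So (P) holds.

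Lemma \ref{lem: split} also gives Lemma \ref{lem: basic}(b). Every other step of Section \ref{sec: five} involves only the projected configurations, and uses the placement of the classes $a$, $b$ and $c$ only through (P). Therefore \eqref{eq: limit} holds for the present system. Taking exponential service times that satisfy \eqref{eq: loads} completes the proof.
\end{proof}

\appendix

\section{Auxiliary results}

\begin{proof}[Proof of Lemma \ref{lem: drift}]
Choose a constant $\beta > 0$ such that every transition from a typical state changes each $\beta F_j$ by at most $1/4$. We have $\e^x - 1 \leq x + |x| / 4$ for $|x| \leq 1/4$. So in a typical state where $F_j$ is pushed down,
\[
\calL \e^{\beta F_j} \leq \beta \e^{\beta F_j} \left( \tfrac{5}{4} D^+ F_j - \tfrac{3}{4} D^- F_j \right) \leq -\frac{3\beta}{4r} \e^{\beta F_j}.
\]
In a typical state with $F_j < 0$, we have $\calL \e^{\beta F_j} = O(r)$. Let $W = \sum_j \e^{\beta F_j}$. It follows that w.h.p., if $F \leq T$, then $\calL W \leq -3\beta W / (4r) + O(r)$.

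Fix $y \in [\e^{\beta \ell^2}, \e^{\beta T}]$ and let $f = \min\{W / y, 1\}$. If $W \geq y$, then $f$ is at its maximum and $\calL f \leq 0$. If $W < y$, then $F < T$ and $\calL f \leq \calL W / y$. Up to a negligible term, we thus have
\[
\E' \calL f \leq -\frac{3\beta}{8r} \prob'(y / 2 \leq W < y) + O(r \e^{-\beta \ell^2}).
\]
The left-hand side is negligible uniformly in $y$, and hence so is $\prob'(y / 2 \leq W < y)$. Since $F = O(r)$ in typical states, $O(r)$ such events cover the typical states with $\ell^2 \leq F \leq T - \ell$.
\end{proof}

\end{document}
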